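# Shallow Quantum Circuits for the Jones Polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum algorithm of Aharonov, Jones, and Landau approximates the Jones polynomial of a closed braid at $e^{2\pi i/k}$ by applying one gate per crossing. We obtain the same approximation from circuits whose depth is logarithmic in the geometric complexity of the braid. For fixed $k$ and an $n$-stranded braid of Garside length $\ell\ge1$, our circuits have depth $O(\ell\log n)$ and $O(\ell n\log n)$ gates, where the earlier ones can require depth of order $\ell n$ and order $\ell n^2$ gates. We also prove a converse for plat closures: a polynomial improvement of our depth bound would make all quantum circuits shallower.

**Contents.** 1. Introduction. 2. The Jones polynomial and the path representation. 3. The complexity of a braid. 4. Turning moves into gates. 5. Constructing a short pants decomposition. 6. Halving the intersection numbers. 7. Intermediate summary. 8. The Compilation Phase. 9. The Execution Phase. 10. Turning circuits back into braids. 11. Conclusion.

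## 1. Introduction

Aharonov, Jones, and Landau (AJL) [1] gave a quantum algorithm for approximating the Jones polynomial at $e^{2\pi i/k}$. Lomonaco and Kauffman [16] organized it into a compilation phase and an execution phase. The compilation transcribes the braid word crossing by crossing. To our knowledge, so do the later versions, including the one-clean-qubit algorithms [10, 24] and the optimized algorithm of Laakkonen et al. [14]. A braid with $n$ strands and $L$ crossings then costs on the order of $L$ gates, and depth at least of order $L/n$.

This paper has two aims. One is to give a compilation whose quantum cost is governed by the geometry of the braid and not by its crossings. The other is to show that this cost is essentially the right one.

A braid $\beta$ acts on the disc with $n$ punctures. Let $N(\beta)$ be the intersection number between the standard nested curves in this disc and their images under $\beta$, and put
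$$\kappa(\beta)=\log_2\big(n+N(\beta)\big).$$
Let $\rho$ be the path representation of AJL, and let $d=2\cos(\pi/k)$. Our circuits consist of one- and two-qubit gates, acting on any pairs of qubits, with measurement only at the end.

**Theorem 1.** *Fix $k\ge3$. A deterministic classical algorithm, running in time polynomial in $n$ and $L$, converts any word of length $L$ for $\beta\in B_n$ into a circuit for $\rho(\beta)$ with*
$$O(n)\text{ qubits},\qquad \text{depth }O(\kappa(\beta)),\qquad O(n\,\kappa(\beta))\text{ gates}.$$
*With $O(\epsilon^{-2}\log(1/\delta))$ runs of circuits obeying these bounds, one obtains, with probability at least $1-\delta$, the Jones polynomial at $e^{2\pi i/k}$ of the trace closure to within $\epsilon d^{\,n-1}$. For even $n$, the same holds for the plat closure to within $\epsilon d^{\,n/2-1}$.*

The accuracy is that of AJL. The costs compare as follows (see Section 3).

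| Braid | One gate per crossing | Theorem 1 |
|---|---|---|
| Any word with $D$ layers | depth $O(D+\log n)$ | depth $O(D+\log n)$, possibly far less |
| Permutation braid with $\Theta(n^2)$ crossings | depth $\Omega(n)$, $\Omega(n^2)$ gates | depth $O(\log n)$, $O(n\log n)$ gates |
| Product of $\ell$ such braids | depth $\Omega(\ell n)$, $\Omega(\ell n^2)$ gates | depth $O(\ell\log n)$, $O(\ell n\log n)$ gates |

Several earlier ideas enter. Implementing mapping classes by local recoupling goes back to Freedman, Kitaev, and Wang [8] and to Koenig, Kuperberg, and Reichardt [13]. Zhu, Lavasani, and Barkeshli [27] implement individual braid moves and Dehn twists in depth independent of the code distance. Dynnikov and Wiest [6] showed that logarithms of intersection numbers control the length of a braid when powers of twists are cheap.

The closest topological results are two. Lackenby and Yazdi [15] join pants decompositions with intersection number $N$ by $O(\chi^2\log N)$ successive moves, on any orientable surface of Euler characteristic $\chi$. Rafi and Tao [23] join them by logarithmically many simultaneous moves, but only up to homeomorphism, which forgets the braid. In genus zero, Theorem 11 below gives $O(\log N)$ simultaneous moves without forgetting the braid, with a constant independent of $n$.

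The closest quantum results concern $k=4$, where permutation braids act as permutations of Majorana fermions. Low-depth circuits for these were found in [17, 5], and logarithmic-depth circuits using Whitehead moves in [26]. Theorem 1 covers every $k$ and every braid.

Sections 2 and 4 are largely a review. The main new argument is in Sections 5 and 6.

## 2. The Jones polynomial and the path representation $\rho$

Throughout, $n\ge3$, and $B_n$ has generators $b_1,\dots,b_{n-1}$. Put $A=ie^{-i\pi/2k}$ and $\lambda_h=\sin(\pi h/k)$. Then $d=-A^2-A^{-2}$ and $A^{-4}=e^{2\pi i/k}$.

A **path** is a sequence $p=(p_0,\dots,p_n)$ in $\{1,\dots,k-1\}$ with $p_0=1$ and $|p_j-p_{j-1}|=1$. The paths label an orthonormal basis of a Hilbert space $\mathcal H$. The **path representation** is the unitary representation $\rho(b_i)=A\Phi_i+A^{-1}$, where $\Phi_i$ are the Temperley–Lieb operators of [1, 16]. In the normalization of [1], the trace closure satisfies
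$$V_{\beta^{tr}}(e^{2\pi i/k})=(-A)^{3\,\mathrm{Writhe}(\beta)}\,d^{\,n-1}\sum_p \Pr(p)\,\langle p|\rho(\beta)|p\rangle, \tag{1}$$
where
$$\Pr(p)=\prod_{j=1}^n\frac{\lambda_{p_j}}{d\,\lambda_{p_{j-1}}}.$$
Since $\lambda_{h-1}+\lambda_{h+1}=d\lambda_h$, this is the law of a Markov chain.

For even $n$, let $\alpha=(1,2,1,2,\dots,1)$. The plat closure satisfies
$$V_{\beta^{pl}}(e^{2\pi i/k})=\omega\, d^{\,n/2-1}\langle\alpha|\rho(\beta)|\alpha\rangle, \tag{2}$$
where $\omega$ is a phase computed from the writhe [1].

## 3. The complexity $\kappa(\beta)$ of a braid

We identify $B_n$ with the mapping class group of a disc with $n$ punctures in a row [7]. The geometric intersection number is written $\iota$, and is summed over components. A **pants decomposition** is a maximal family of disjoint, pairwise non-isotopic, essential simple closed curves, taken up to isotopy.

A **tree** means a rooted planar binary tree, and its **nodes** are its non-leaf vertices. Let $T$ be a tree whose leaves are the $n$ punctures. For each vertex $v$, let $\gamma_v$ be the round curve surrounding the leaves below $v$. The curves at the non-root nodes form a pants decomposition $P_T$.

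Let $T_0$ be the left comb, whose curves surround the punctures $1,\dots,j$ for $2\le j<n$. The number used in the introduction is
$$N(\beta)=\iota\big(P_{T_0},\beta(P_{T_0})\big).$$

How large can it be? The braid acts on the free fundamental group $\langle x_1,\dots,x_n\rangle$ of the punctured disc. The generator $b_i$ sends $x_i\mapsto x_ix_{i+1}x_i^{-1}$ and $x_{i+1}\mapsto x_i$, and fixes the other $x_j$. Let $\|\beta\|$ be the largest reduced length of a word $\beta(x_j)$. Then $\|\beta\beta'\|\le\|\beta\|\,\|\beta'\|$.

A **layer** is a product of letters $b_i^{\pm1}$ on disjoint pairs of strands. A **permutation braid** is a positive braid in which any two strands cross at most once.

**Lemma 2.** *Every braid satisfies $N(\beta)\le2n^3\|\beta\|$. A layer satisfies $\|\beta\|\le3$, and a permutation braid satisfies $\|\beta\|\le2n$.*

*Proof.* The curves of $\beta(P_{T_0})$ are freely homotopic to the words $\beta(x_1\cdots x_j)$, which have length at most $n\|\beta\|$. Each loop $x_l$ meets each curve of $P_{T_0}$ at most twice. There are fewer than $n^2$ pairs of curves, so the first bound follows. The second is immediate.

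For the third, let strand $j$ end in position $\pi(j)$, and put $S_j=\{\pi(j),\dots,\pi(n)\}$. We claim that $\beta(x_j\cdots x_n)$ is the product $y_j$ of the $x_a$, $a\in S_j$, in increasing order.

Build $\beta$ one crossing at a time. When $b_i$ is added, the strands in positions $i$ and $i+1$ have not yet crossed. So every $S_j$ containing $i$ also contains $i+1$. Since $b_i$ fixes $x_ix_{i+1}$ and sends $x_{i+1}$ to $x_i$, the claim is preserved. Hence $\beta(x_j)=y_jy_{j+1}^{-1}$ has length at most $2n$. ∎

The Garside normal form writes a braid as a power of the half twist $\Delta$ followed by $\ell$ permutation braids. We call $\ell$ the **Garside length**. As $\Delta$ is a permutation braid and $\Delta^2$ fixes every curve, we obtain:

**Corollary 3.** *A product of $D$ layers has $\kappa=O(D+\log n)$. A braid of Garside length $\ell$, or a product of $\ell$ permutation braids, has $\kappa=O((\ell+1)\log n)$.*

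The gains in the last two rows of the table cannot be had by redrawing the link. For a positive braid with $L$ crossings, Bennequin's inequality [4] says that every Seifert surface of the trace closure has Euler characteristic at most $n-L$. Seifert's algorithm, applied to a diagram with $c$ crossings, gives a surface of Euler characteristic greater than $-c$. So every diagram of that link has more than $L-n$ crossings.

## 4. Turning moves into gates: frames and recoupling

We use the following facts from unitary Temperley–Lieb recoupling theory [11, 12, 25].

Each tree $T$ gives an orthonormal basis $|T,x\rangle$ of $\mathcal H$. Here $x$ runs over the admissible labellings of the nodes by $0,\dots,k-2$, and all leaves carry the label $1$. For $T_0$ this is the path basis, the node over the first $j$ leaves being labelled $p_j-1$. (Phases of basis vectors do not affect (1) or (2).)

**(F)** Suppose $T'$ comes from $T$ by a rotation $((XY)Z)\leftrightarrow(X(YZ))$ of subtrees. The change of basis alters only the label of the lower of the two nodes involved. Its coefficients depend only on that label and the four neighboring labels.

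**(R)** Let $v$ be a node and $e$ an integer. Let $T'$ come from $T$ by exchanging the two subtrees at $v$ a total of $|e|$ times. Let $c$ be the braid that gives the two corresponding bundles of parallel strands $e$ half twists around each other, so that $c(P_{T'})=P_T$. Then $\rho(c)|T',x\rangle$ is a phase times $|T,x\rangle$. The phase depends only on $e$ and on the labels of $v$ and its children, and lies in a finite set depending on $k$.

**Definition.** A **frame** is a pair $(T,g)$, with $T$ a tree and $g\in B_n$. Its pants decomposition is $g(P_T)$, and its basis consists of the vectors $\rho(g)|T,x\rangle$.

- An **F-move** replaces $(T,g)$ by $(T',g)$, as in (F).
- An **R-move of exponent $e$** replaces $(T,g)$ by $(T',gc)$, as in (R).
- A **unit move** is an F-move or an R-move of exponent $\pm1$.

An R-move leaves the pants decomposition unchanged. Conversely:

**Lemma 4.** *If $(T,g)$ and $(T',g')$ have the same pants decomposition, then one R-move at each node carries the first frame to the second. The exponent at a node is the signed number of crossings in $g^{-1}g'$ between any two strands belonging to different subtrees of that node.*

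*Proof.* The braid $u=g^{-1}g'$ carries $P_{T'}$ to $P_T$. It therefore carries the two discs at the children of the root of $T'$ to the corresponding pair for $T$. Shrinking these discs to points turns $u$ into an element $b_1^e$ of $B_2$. Thus $u=cu'$, where $c$ is the braid in (R) for the root and $u'$ is supported in the two discs.

Strands from different discs cross only in $c$, and strands from the same disc do not cross in $c$. Induction inside the two discs finishes the proof. ∎

We give each node a register of $\lceil\log_2(k-1)\rceil$ qubits, and store a vector of $\mathcal H$ by its coordinates in the current frame.

**Lemma 5.** *Each move is implemented by a gate on at most five registers, taken from a finite set depending on $k$. A sequence of moves from $(T_0,1)$ to $(T_0,\beta)$, followed by two layers of register swaps, implements $\rho(\beta)^{-1}$.*

*Proof.* By (F) and (R), the change of coordinates is such a gate on admissible labels, and we extend it to a unitary on all labels. When subtrees are exchanged, their registers are merely renamed.

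The coordinates of $\psi$ in the frame $(T_0,\beta)$ are those of $\rho(\beta)^{-1}\psi$ in the frame $(T_0,1)$. Finally, the renaming is undone by a permutation of registers, and every permutation is a product of two involutions. ∎

## 5. Constructing a short pants decomposition for a system of arcs

Fix the exponent
$$q=51/50.$$

Let $\Sigma$ be a sphere with holes. An **arc system** $\mu$ is a finite family of disjoint arcs with nonnegative real weights and with endpoints on the holes. Let $a_j$ be the total weight of the endpoints on hole $j$. For a curve $\gamma$ in general position, let $\mu(\gamma)$ be the total weight of its crossings with $\mu$.

A **cutting system** is a finite family $\Gamma$ of disjoint simple closed curves that cuts $\Sigma$ into parts with at most three boundary circles each. Its **cost** is $\sum_{\gamma\in\Gamma}\mu(\gamma)^q$. Discarding inessential and repeated curves leaves a pants decomposition. A cutting system remains one if some holes are filled in.

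We want a cutting system of cost $O(\sum_j a_j^q)$, with a constant independent of the number of holes. We begin with a weaker bound. Its proof adapts a known device, that of grouping the holes along a tour; see [20, Lemma 3.9].

**Lemma 6.** *There is an absolute constant $C_0$ such that every arc system has a cutting system of cost at most $C_0B^q$, where $B=\sum_j a_j$.*

*Proof.* Add arcs of weight zero until the holes and arcs form a connected graph, and choose a spanning tree. The boundary of a thin neighborhood of the holes and the tree arcs is a simple closed curve, whose crossings have total weight at most $B$. Join each hole to this curve by a short spoke that misses $\mu$. Cut the curve open to an arc $J$, and number the holes in the order of their spokes along $J$.

For an interval $I$ of at least two holes, let $J_I$ be the part of $J$ between the first and last spokes of $I$. Let $\gamma_I$ bound a thin neighborhood of $J_I$ together with the spokes and holes of $I$. Define
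$$\operatorname{len}(I)=\sum_{j,\,j+1\in I}\big(2\mu(J_{\{j,j+1\}})+a_j+a_{j+1}\big).$$
Then
$$\mu(\gamma_I)=2\mu(J_I)+\sum_{j\in I}a_j\le\operatorname{len}(I).$$
The interval of all holes has length at most $4B$.

Split each interval at a gap containing its midpoint, as measured by $\operatorname{len}$, and continue until only single holes remain. The resulting intervals are nested or disjoint. Their curves can therefore be drawn disjointly, and they form a cutting system.

At depth $r$ of this recursion, each interval has length at most $4B\,2^{-r}$, and the lengths add up to at most $4B$. These intervals contribute at most $(4B)^q\,2^{-r(q-1)}$ to the cost. Summing over $r$ gives $C_0=4^q/(1-2^{1-q})$. ∎

The next lemma is where planarity is essential. It uses star contractions in the manner of Borůvka's algorithm, admitting heavy vertices only gradually.

Let $G$ be a finite planar graph with nonnegative edge weights. For a set $X$ of vertices, let $a(X)$ be the weight of the edges with exactly one end in $X$. Start from the partition into single vertices. A **merger** replaces several parts $Y_1,\dots,Y_r$, whose union $X$ is connected, by $X$. Its **size** is $w(X)=\sum_i a(Y_i)$. Note that $a(X)\le w(X)$.

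**Lemma 7.** *There is an absolute constant $C_1$ such that some sequence of mergers ends with $a(X)=0$ for every part and satisfies*
$$\sum_{\text{mergers}}w(X)^q\le C_1\sum_v a(\{v\})^q .$$

*Proof.* Delete loops and edges of weight zero. Rescale so that every nonzero $a(\{v\})$ exceeds $1$. We work in stages $j=0,1,2,\dots$.

At stage $j$, a part $Y$ is **active** if $a(Y)\le25^j$. We maintain the property that every inactive part is a single vertex. Let $e_j$ be the weight of the edges joining distinct active parts, and put
$$h_j=\sum_{v:\ a(\{v\})>25^j}a(\{v\}),\qquad W_j=\sum_{Y\text{ active}}a(Y).$$
Then $e_0=0$ and $W_j\le2e_j+h_j$.

Contract the active parts, delete the inactive ones, and combine parallel edges by adding their weights. The result is a simple planar graph, which is a union of three forests [18]. Each forest splits into two forests of stars, according to the parity of depth. So there is a forest of stars of weight at least $e_j/6$.

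Discard each star edge whose weight is less than $a(Y)/24$, where $Y$ is its leaf. The discarded weight is at most $W_j/24$. The remaining stars therefore have weight at least
$$\frac{e_j}{6}-\frac{W_j}{24}\ \ge\ \frac{e_j}{12}-\frac{h_j}{24}.$$
Merge each remaining star. If its center is $Z$, its edges have total weight at most $a(Z)$, so
$$w(X)\le a(Z)+24\,a(Z)\le25^{j+1}.$$
Hence the new part is active at stage $j+1$, as required.

An edge counted in $e_{j+1}$ was either counted in $e_j$ or touched a vertex that was inactive at stage $j$. Consequently
$$e_{j+1}\le\tfrac{11}{12}\,e_j+2h_j. \tag{3}$$
Eventually $h_j=0$. After that $e_j$ decays geometrically, and since it can take only finitely many values, it reaches zero. So the process ends as claimed.

Put $\theta=25^{\,q-1}$. Then $\theta<1.07$, so $11\theta/12<1$. The mergers at stage $j$ contribute at most $\theta^{j+1}W_j$ to the sum being estimated. By (3),
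$$\sum_j\theta^je_j\le\frac{2\theta}{1-11\theta/12}\sum_j\theta^jh_j .$$
Moreover,
$$\sum_j\theta^jh_j=\sum_v a(\{v\})\sum_{j\ge0:\ 25^j<a(\{v\})}\theta^j\ \le\ \frac{\theta}{\theta-1}\sum_v a(\{v\})^q.$$
Together with $W_j\le2e_j+h_j$, these inequalities prove the lemma. ∎

**Theorem 8.** *There is an absolute constant $C$ such that every arc system on a sphere with holes has a cutting system of cost at most $C\sum_j a_j^q$.*

*Proof.* Apply Lemma 7 to the plane graph whose vertices are the holes and whose edges are the arcs. For each part $X$ that ever occurs, let $U_X$ be a thin neighborhood of the holes in $X$ and of all arcs with both ends in $X$. Choose these neighborhoods to be strictly nested or disjoint, just as the parts are. The boundary of $U_X$ may have several components. Its crossings have total weight $a(X)$.

These boundaries divide $\Sigma$ into regions of three kinds:

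- the region between hole $j$ and $\partial U_{\{j\}}$, whose total boundary weight is at most $2a_j$;
- the region $U_X\setminus\bigcup_i U_{Y_i}$ for a merger, whose total boundary weight is at most $2w(X)$;
- the exterior of the final neighborhoods, whose total boundary weight is zero.

Apply Lemma 6 to each component of each region. If a region has total boundary weight $B$, the new curves cost at most $C_0B^q$, because $\sum B_i^q\le(\sum B_i)^q$. Its boundary curves cost at most $B^q$. All these curves together form a cutting system, of cost at most
$$(C_0+1)\,2^q\Big(\sum_j a_j^q+\sum_{\text{mergers}}w(X)^q\Big).$$
Lemma 7 and the inequality $a(\{j\})\le a_j$ complete the proof. ∎

We also need this for measured laminations, which are allowed to meet the boundary. Such a lamination is a finite disjoint union of weighted arcs, weighted closed curves, and non-closed minimal components in the interior. In a minimal component every half-leaf is dense. This is the standard structure theorem [22], applied to the double of $\Sigma$.

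**Corollary 9.** *Let $\mu$ be a measured lamination on $\Sigma$ with boundary weights $a_j$, and let $\eta>0$. Then some pants decomposition $P$ satisfies*
$$\sum_{\gamma\in P}\iota(\gamma,\mu)^q<C\sum_j a_j^q+\eta .$$

*Proof.* Cut along the closed leaves. These curves have zero intersection with $\mu$, and they become holes of weight zero.

In each non-closed minimal component, choose a short transversal of small positive measure that misses the rest of $\mu$, and thicken it to a new hole. Every half-leaf of that component reaches the new hole. The component therefore breaks into finitely many bands of parallel arcs, and we replace each band by one weighted arc.

Apply Theorem 8 to each resulting surface, and then fill in the new holes. Their weights can be taken so small that they add less than $\eta$ to the cost. ∎

## 6. Halving the intersection numbers in one round

Let $\Lambda$ be a pants decomposition of the punctured disc, called the **target**. In a frame $(T,g)$ we record it by the **Dehn–Thurston coordinates** $(m_v,\tau_v)$ of $g^{-1}\Lambda$ relative to $P_T$, using the same convention in every pair of pants. We need three standard facts [21, 22].

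**(D1)** We have $m_v=\iota(g\gamma_v,\Lambda)$. A Dehn twist about $\gamma_v$ changes $\tau_v$ by $\pm m_v$ and changes nothing else. If $m_v=0$, then $\tau_v$ counts the components parallel to $\gamma_v$, so that here $\tau_v\in\{0,1\}$.

**(D2)** A unit move changes the coordinates by a fixed piecewise linear formula. The formula involves only the one or two pairs of pants in which the move takes place. On the curves bounding their union, only the twist coordinates change.

**(D3)** Let $\Sigma$ be a union of pairs of pants. Let $z$ list real coordinates $(m_v,\tau_v)$ for its interior curves and weights $a_j$ for its boundary curves, with $m_v,a_j\ge0$. Then $z$ determines a measured lamination $\mu_z$ on $\Sigma$. For each curve $\gamma$ in $\Sigma$, the function $\iota(\gamma,\mu_z)$ is continuous and homogeneous in $z$. When $z$ comes from $g^{-1}\Lambda$, this function equals $\iota(g\gamma,\Lambda)$.

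Set $m_v=0$ at the root and at the leaves. The **energy** of a frame is
$$Q=\sum_v m_v^{\,q}.$$

A **piece** is a connected set $S$ of nodes. It determines a sphere with holes $\Sigma_S$, bounded by the curve of its top node and the curves of the vertices hanging just below it. The other nodes of $S$ give the interior curves. A move is **inside** $S$ if it is an R-move at a node of $S$, or an F-move between two nodes of $S$.

Unit moves inside $S$ reach every pants decomposition of $\Sigma_S$. Indeed, every pants decomposition is the image of a round one under a braid of the holes [7]. Rotations connect all trees, and a braid generator is a unit R-move once its two holes are siblings.

Corollary 9 gives no bound on the number of moves needed. Compactness supplies one.

**Lemma 10.** *For each shape of piece there is a finite list of sequences of unit moves inside the piece with the following property. Suppose all the $m_v$, $|\tau_v|$, and $a_j$ in $z$ are at most $M$, where $M>0$. Then some sequence on the list produces interior curves $\gamma$ with*
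$$\sum_\gamma\iota(\gamma,\mu_z)^q\le C\sum_j a_j^q+\frac{M^q}{16}. \tag{4}$$

*Proof.* By homogeneity we may take $M=1$, so that $z$ ranges over a compact box. For each $z$, Corollary 9 gives a pants decomposition satisfying (4) strictly. By (D3), the same decomposition works in a neighborhood of $z$. Choose a finite subcover, and for each of its members choose a sequence of moves reaching the corresponding decomposition. ∎

Fix an integer $R\ge4(4C+1)$. There are finitely many shapes of pieces with fewer than $2^R$ nodes. Let $K$ be the greatest length of a sequence on their lists. The numbers $R$ and $K$, and the lists themselves, do not depend on $n$, $k$, or $\Lambda$.

**Definition.** A **round** consists of the following three steps.

1. **Untwist.** Change the frame by Dehn twists about its own curves so that $|\tau_v|\le m_v$ whenever $m_v>0$. By Lemma 4, this takes one R-move at each node.

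2. **Cut.** Group the non-root nodes by their depth modulo $R$, and choose a class whose contribution to $Q$ is at most $Q/R$. Make the root and each chosen node the top of a piece. This partitions the nodes into pieces with fewer than $2^R$ nodes each.

3. **Shorten.** In each piece, apply a sequence from its list that minimizes the left side of (4) to within a factor of $2$. If all interior and boundary intersection numbers of the piece vanish, do nothing.

The second step is Baker's shifting technique [3]. The factor of $2$ in the third step allows the $q$-th powers to be evaluated approximately.

**Theorem 11.** *A round replaces $Q$ by at most $Q/2$. Consequently, a frame whose pants decomposition has intersection number $N$ with $\Lambda$ is carried to a frame with pants decomposition $\Lambda$ in at most $1+q\log_2(1+N)$ rounds.*

*Proof.* Untwisting changes no $m_v$. For a piece $S$, let $M_S$ be the largest intersection number among its interior and boundary curves. If $M_S>0$, then $M_S\ge1$, and (D1) shows that every interior twist coordinate satisfies $|\tau_v|\le M_S$. So Lemma 10 applies with $M=M_S$. By (D2), moves in other pieces do not alter the vector $z$ of this piece.

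The curves at the chosen nodes are unchanged, and they contribute at most $Q/R$. Each of them bounds two pieces, and all other boundary curves have weight zero. Every curve belongs to at most two pieces, so $\sum_S M_S^q\le2Q$. The new energy is therefore at most
$$\frac QR+2\Big(C\cdot\frac{2Q}{R}+\frac{2Q}{16}\Big)=\frac{4C+1}{R}\,Q+\frac Q4\le\frac Q2 .$$

Initially $Q\le N^q$. After the stated number of rounds $Q<1$, and so every integer $m_v$ vanishes. Two disjoint pants decompositions coincide. ∎

## 7. Intermediate summary

What has been gained? By (1) and (2), our task is to estimate diagonal entries of $\rho(\beta)$. By Lemma 5, a circuit for $\rho(\beta)$ comes from any sequence of moves leading from $(T_0,1)$ to $(T_0,\beta)$. The braid word supplies one such sequence, but we are free to use another.

Take $\Lambda=\beta(P_{T_0})$. Theorem 11 reaches this pants decomposition in $O(\kappa(\beta))$ rounds. Lemma 4 then reaches the frame $(T_0,\beta)$ with one further R-move at each node.

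To prove Theorem 1, it remains to check that the rounds can be found in polynomial time, that each has constant depth, and that the Hadamard test adds only logarithmic depth.

## 8. The Compilation Phase

**Software Compilation.** In the frame $(T_0,\beta)$, the target has $m_v=0$ and $\tau_v=1$ at all non-root nodes. Removing the last letter of the braid word takes at most three unit moves: a rotation making two leaves siblings, an R-move, and the reverse rotation. So at most $3L$ applications of (D2) give the coordinates of $\Lambda$ in the frame $(T_0,1)$.

Now perform rounds until $Q=0$, updating the coordinates by (D1) and (D2). Each piece requires only a bounded number of trials from its list. A unit move multiplies the largest coordinate by at most a constant, and untwisting does not increase it. There are $O(L+n\kappa)$ unit moves in all, and $\kappa=O(L+\log n)$ by Corollary 3. Hence all coordinates and exponents have polynomially many bits.

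Let $(T,g)$ be the frame reached. The final R-moves of Lemma 4 are determined by the signed crossing numbers of $g^{-1}\beta$. We compute these by following the strands through the word for $\beta$ and through the recorded R-moves. An R-move of exponent $e$ in $g$ contributes $-e$ to each pair of strands that it twists around each other. The whole computation takes polynomial time.

**First Hardware Compilation.** Replace each move by its gate from Lemma 5, written as a bounded number of one- and two-qubit gates.

When one R-move is made at every node, the gates are diagonal, and each involves only a node and its children. Treating even and odd depths separately gives constant circuit depth.

The moves inside a piece use only the registers of that piece and those hanging just below it. Boundary registers serve only as controls, so gates in different pieces commute. The pieces themselves form a tree, and pieces whose depths in that tree have the same parity use disjoint registers. Since each piece makes at most $K$ moves, the shortening step also has constant depth.

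**Second Hardware Compilation.** Concatenate the rounds, the final R-moves, and the swaps of Lemma 5, and invert the result. This is a circuit $U$ for $\rho(\beta)$ on $O(n)$ qubits. It has depth $O(\kappa)$, and hence $O(n\kappa)$ gates.

**Third Hardware Compilation.** For the Hadamard test we need $U$ controlled by one qubit. A binary tree of CNOT gates spreads that qubit to a cat state on $O(n)$ qubits in depth $O(\log n)$. Each gate in a layer of $U$ then has its own control. Afterwards we undo the CNOT tree and finish the test as usual [1, 16].

This gives subroutines $QRe(p)$ and $QIm(p)$ with outputs $\pm1$, whose means are the real and imaginary parts of $\langle p|\rho(\beta)|p\rangle$. The input $|p\rangle$ is a computational basis state. Since $\log_2n\le\kappa$, both subroutines obey the bounds in Theorem 1.

## 9. The Execution Phase

As in [1], the paths are sampled at random.

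```
EXECUTION PHASE FOR THE TRACE CLOSURE

Runs = ceiling( 4 ln(4/δ) / ε² )
Sum = 0
LOOP r = 1 ... Runs
    p[0] = 1
    LOOP j = 1 ... n
        choose p[j] = p[j-1] ± 1
          with probability λ(p[j]) / (d λ(p[j-1]))
    END j-LOOP
    Sum = Sum + QRe(p) + i QIm(p)
END r-LOOP
OUTPUT (-A)^(3 Writhe(β)) d^(n-1) Sum / Runs
```

By (1), the output has the correct mean. By Hoeffding's inequality, each of the real and imaginary parts of $\mathrm{Sum}/\mathrm{Runs}$ is off by more than $\epsilon/\sqrt2$ with probability at most $2e^{-\mathrm{Runs}\cdot\epsilon^2/4}\le\delta/2$.

For the plat closure, always take $p=\alpha$ and use (2). This completes the proof of Theorem 1. ∎

The runs are independent, so they may be carried out in parallel. If a fixed universal gate set is prescribed, the Solovay–Kitaev theorem [19] adds a factor polylogarithmic in $n\kappa/\epsilon$.

## 10. Turning circuits back into braids

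Could the depth be made much smaller than $\kappa$? To answer this, we keep track of $\kappa$ in the hardness construction of Aharonov and Arad [2].

We use the following density theorem [9, 2]. For $k=5$ or $k\ge7$, the image of $B_8$ is dense, up to phase, in the unitary group of the space spanned by the eight-step paths that return to $1$.

**Theorem 12.** *Fix $k=5$ or $k\ge7$. There are a constant $c$ and a classical polynomial-time algorithm with the following property. Given a circuit $W$ of depth $D$ on an even number $m$ of qubits, and $0<\epsilon<1/2$, the algorithm produces $\beta\in B_{4m}$ such that*
$$\kappa(\beta)=O\big(D\log^c(mD/\epsilon)\big)$$
*and*
$$\Big|\,d^{\,1-2m}\,|V_{\beta^{pl}}(e^{2\pi i/k})|-|\langle0^m|W|0^m\rangle|\,\Big|\le\epsilon .$$

*Proof.* Encode each qubit in a block of four strands of total label $0$, using the paths $(1,2,1,2,1)$ and $(1,2,3,2,1)$. Then $|0^m\rangle$ is encoded by $|\alpha\rangle$. We may assume that each layer of $W$ consists of $m/2$ two-qubit gates.

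Braiding blocks of total label $0$ simply permutes the encoded qubits. So for each layer, a single permutation braid on $4m$ strands makes all interacting pairs adjacent.

By density and Solovay–Kitaev, each gate is approximated up to phase, to within $\epsilon/(mD)$, by an eight-strand word of length at most $s=O(\log^c(mD/\epsilon))$. We may take $c\ge1$. The words for one layer occupy disjoint strands, so together they form $s$ layers of crossings.

The errors add up to at most $\epsilon$, and the final permutation of the qubits fixes $|0^m\rangle$. The second assertion now follows from (2). By Lemma 2 we have $\|\beta\|\le(8m\cdot3^s)^D$, which gives the first. ∎

The probability that the output qubit of a depth-$D$ circuit reads $0$ is the amplitude $\langle0\cdots0|W|0\cdots0\rangle$ of a circuit $W$ of depth $2D+1$. This circuit runs the original one, copies the output bit to a fresh qubit, and runs the original backwards. Theorems 1 and 12 thus give:

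**Corollary 13.** *Let $k=5$ or $k\ge7$, and allow polynomial-time classical preprocessing.*

1. *Approximating the plat value to within a small constant times $d^{\,n/2-1}$, for braids with polylogarithmic $\kappa$, has exactly the power of bounded-error quantum circuits of polylogarithmic depth.*

2. *Suppose that for some $a<1$ this approximation could be obtained for all braids in depth $\kappa^a\log^{O(1)}n$. Then the acceptance probability of every depth-$D$ circuit on $m$ qubits could be estimated to constant accuracy in depth $D^a\log^{O(1)}(mD)$.*

## 11. Conclusion

The AJL approximation can be computed in quantum depth $O(\kappa(\beta))$. For plat closures at $k=5$ and $k\ge7$, this bound cannot be improved by a power of $\kappa$ unless all quantum circuits can be made shallower.

The result has limits. It leaves the additive error unchanged, and the classical compiler must still read the whole braid word, although only once for all runs. For a sparse word, with $L$ much smaller than $n\kappa$, the original compilation uses fewer gates. Our constants are very large and $K$ comes from compactness, so the improvement is asymptotic.

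One question remains especially natural. The trace closure depends only on the conjugacy class of $\beta$, so Theorem 1 may be applied to any known conjugate. Can one find in polynomial time a conjugate for which $\kappa$ is at most a constant times $\log n$ plus the topological entropy of $\beta$?
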